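# A short proof of the file synchronization rate for bursty deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Ramchandran and Tse found the two leading terms of the rate needed to recover a random file from a copy that has suffered rare bursts of deletions. We give a short direct proof. One deterministic lemma about sliding bursts yields both the code and the converse, and a union bound evaluates the rate. The error term improves from $O(\beta^{2-\epsilon})$ to $O(\beta^2\log^2(1/\beta))$. The same proof covers every burst-length distribution with finite variance.

## 1. The theorem

Logarithms are binary, and $h$ is the binary entropy function. Let $(X_i)_{i\in\mathbb Z}$ be independent fair bits. Independently, let $(D_i)_{i\in\mathbb Z}$ be the stationary Markov chain on $\{0,1\}$ with

$$\mathbb P(D_1=1\mid D_0=0)=\beta,\qquad \mathbb P(D_1=0\mid D_0=1)=\alpha,\qquad \alpha,\beta\in(0,1).$$

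The *output* $Y$ is obtained from $X^n=X_1\cdots X_n$ by deleting the positions at which the *pattern* $D^n$ equals 1. An encoder sees only $X^n$ and sends a message $M$ from a set $\mathcal M_n$. A decoder must recover $X^n$ from $(M,Y)$. Let $R_{\min}$ be the infimum of $\limsup_n\frac1n\log|\mathcal M_n|$ over sequences of codes whose error probability tends to 0.

**Theorem 1.** *Let $C=\sum_{l\ge1}2^{-l-1}\,l\log l\approx1.29$. For fixed $\alpha$, as $\beta\to0$,*

$$R_{\min}=-\beta\log\beta+\beta\left(\frac{1+h(\alpha)}{\alpha}+\log e-C\right)+O\!\left(\beta^2\log^2\frac1\beta\right).$$

### Previous work

With error $O(\beta^{2-\epsilon})$ for every $\epsilon>0$, this is the main theorem of Ma, Ramchandran and Tse [1]. Theirs is the only earlier proof I know. It uses seven lemmas and has three stages:

1. $R_{\min}$ is identified with a limit of conditional entropies, using superadditivity, the information-spectrum method and a segmented deletion process.
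2. This limit is expressed through the limiting conditional entropy of the single bit $D_1$.
3. That entropy is estimated by a typicality argument with five cases.

For *independent* deletions, Kanoria and Montanari [2, Lemma III.1] had given a short proof of the corresponding expansion of mutual information. Related work on independent deletions and other independent edits includes [3, 4, 5]. The argument of [2] treats two deletions in a run and its two neighboring positions as exceptional. Every burst of length at least 2 is exceptional in this sense, so that argument does not give Theorem 1.

### What is new

The main contribution is a proof that needs none of the three stages above. We construct an explicit set $\mathcal A$ of patterns that contains $D^n$ and has two properties:

- All its members have the same probability and give the same output. This yields the code.
- It can be computed from $X^n$, $Y$ and a small amount of extra information. This yields the converse.

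Both properties follow from one local condition on a burst: nearby, nothing else is deleted and no word of a certain length is repeated. Besides elementary properties of entropy, the proof uses only Fano's inequality and the ergodic theorem.

The sharper error term is a by-product. So is Theorem 2, which proves a generalization suggested in [1, Remark 6].

Several ingredients are borrowed. The range over which a burst can slide corresponds to the "$b$-run" of [1]. Scanning from left to right, after paying the entropy of a sparse set of exceptional deletions, comes from [2]; see also [4]. A converse in which the decoder recovers the pattern as well as the input appears in [3]. Random binning is due to Cover [6].

## 2. Good bursts

Throughout, $\beta$ is sufficiently small and

$$k=\lceil 2\log(1/\beta)\rceil,\qquad\text{so that } 2^{-k}\le\beta^2.$$

The notation $O(\cdot)$ refers to $\beta\to0$, while $o(n)$ refers to $n\to\infty$ with $\beta$ fixed. Intervals consist of integers, and $X[i,j)=X_i\cdots X_{j-1}$. We write $\pi$ for the law of $D^n$.

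A *burst* is a maximal interval $[t,t+b)$ on which $D=1$. Its *range* is the largest interval $[t-u,t+v]$, with $u,v\ge0$, such that

$$X_s=X_{s+b}\qquad\text{for all } t-u\le s<t+v.$$

Let $L=u+v+1$ be the size of the range. For example, in $001011$, a burst of length 2 starting at position 3 has range $[2,4]$. Starting it at any of these three positions leaves $0011$.

**Definition.** The *window* of the burst is $[t-2k,\,t+b+2k)$. The burst is *good* if its window meets no other burst, and no word of length $k$ occurs in $X$ at two different (possibly overlapping) places inside the window. Otherwise it is *bad*.

A good burst has $u,v<k$, because $k$ consecutive equalities $X_s=X_{s+b}$ would give a repeated word. Define:

- $\mathcal G$, the set of good bursts whose windows lie in $[1,n]$;
- $\mathcal A$, the set of patterns obtained from $D^n$ by sliding each burst of $\mathcal G$ so that it starts at an arbitrary point of its range;
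- $S$, the pattern obtained from $D^n$ by replacing the bursts of $\mathcal G$ with zeros.

**Lemma 1.**

(a) *$|\mathcal A|=\prod_{\mathcal G}L$. Every pattern in $\mathcal A$ has probability $\pi(D^n)$ and, applied to $X^n$, gives the output $Y$.*

(b) *$\mathcal A$ is a function of $(X^n,Y,S)$.*

*Proof.* (a) Each burst of $\mathcal G$ has $2k$ zeros on either side and moves fewer than $k$ steps. So bursts never touch or cross, and no moving burst reaches position $1$ or $n$. Different choices therefore give different patterns. These patterns share their first symbol and their number of transitions of each type, so they have equal probability.

Sliding a burst from $[s,s+b)$ to $[s+1,s+b+1)$ replaces the output bit $X_{s+b}$ by $X_s$ and changes nothing else. Within the range these two bits are equal, so the output stays the same.

(b) Slide every burst of $\mathcal G$ to the right end of its range. By (a), the output is still $Y$. We find these shifted bursts from left to right.

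Let $Y'$ be the result of deleting from $X^n$ the positions marked by $S$ and the shifted bursts found so far. If $|Y'|=|Y|$, none remain. Otherwise let $[m,m+b)$ be the next one, so $m=t+v$. Since $v<k$, the $k$ positions following it lie in the original window and are not deleted. Hence

$$Y'=P\;X_m\cdots,\qquad Y=P\;w\cdots,\qquad w=X[m+b,\,m+b+k),$$

where the common prefix $P$ consists of the surviving bits to the left of $m$.

Maximality of the range gives $X_m\ne X_{m+b}$. So the first disagreement between $Y'$ and $Y$ reveals $m$, and we can read $w$ from $Y$. The words $X[m+a,\,m+a+k)$ for $0\le a\le b$ lie in the window, so they are distinct. Thus $b$ is the least $a\ge0$ for which this word equals $w$.

Finally, $m$, $b$ and $X^n$ determine the range. The lengths and ranges of the bursts of $\mathcal G$, together with $S$, determine $\mathcal A$. ∎

Let $\mathbb P_0$ and $\mathbb E_0$ denote conditioning on the event that a burst starts at position 0. For that burst, put

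$$p=\mathbb P_0(\text{bad}),\qquad c=\mathbb E_0[\mathbf 1_{\text{good}}\log L].$$

**Lemma 2.** *$p=O(k\beta)$ and $c=C+O(k^2\beta)$.*

*Proof.* For fixed $a\ge1$, the bits $X_s\oplus X_{s+a}$, $s\in\mathbb Z$, are independent and fair. Indeed, if finitely many of them are listed in increasing order of $s$, each involves a new bit $X_{s+a}$.

In particular, the words of length $k$ at two given distinct positions agree with probability $2^{-k}$. Under $\mathbb P_0$, each of the two runs of zeros adjacent to the burst has length at least $j$ with probability $(1-\beta)^{j-1}$. The burst length $b$ is geometric, with $\mathbb E_0b^2\le2/\alpha^2$. A union bound gives

$$p\le 4k\beta+2^{-k}\,\mathbb E_0(b+4k)^2=O(k\beta).$$

Now condition on $D$ and take $a=b$. Then $u$ and $v$ are independent, and each equals $j\ge0$ with probability $2^{-j-1}$. So

$$\mathbb P_0(L=l)=l\,2^{-l-1},\qquad \mathbb E_0L=3,\qquad \mathbb E_0\log L=C.$$

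Since $\log z\le z$ for $z>0$, we have $\log L\le k+2^{-k}L$. Therefore

$$0\le C-c=\mathbb E_0[\mathbf 1_{\text{bad}}\log L]\le kp+3\cdot2^{-k}=O(k^2\beta).\qquad∎$$

## 3. Proof of Theorem 1

The density of deleted bits, the density of burst starts, and the entropy rate of $D$ are

$$d=\frac{\beta}{\alpha+\beta},\qquad \lambda=(1-d)\beta=d\alpha,\qquad \eta=(1-d)h(\beta)+d\,h(\alpha).$$

Put $r=d+\eta-\lambda c$. We show that

$$r-h(2\lambda p)\ \le\ R_{\min}\ \le\ r. \tag{1}$$

### Averages

Consider the bursts that meet $[1,n]$. Apart from the first and the last, every good one belongs to $\mathcal G$, because its window lies between its two neighbors.

The process $(X_i,D_i)$ is a stationary irreducible Markov chain. By the ergodic theorem, the averages of a bounded function of its trajectory over $n$ consecutive shifts converge in $L^1$ to the mean of that function. Hence, in $L^1$ and so also in probability,

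$$\frac{n-|Y|}{n}\to d,\qquad \frac{-\log\pi(D^n)}{n}\to\eta,\qquad \frac{\log|\mathcal A|}{n}\to\lambda c. \tag{2}$$

Indeed, up to a bounded error, each numerator is a sum over $1\le i\le n$. The summand is $D_i$ for the first, and minus the logarithm of the transition probability from $D_{i-1}$ to $D_i$ for the second. For the third, it is $\log L\le\log(2k)$ if a good burst starts at $i$, and 0 otherwise.

### The upper bound in (1)

Let $W(y\mid x)=\mathbb P(Y=y\mid X^n=x)$. For each pattern, at most $2^{n-|y|}$ inputs give the output $y$. Thus $\sum_xW(y\mid x)\le2^{n-|y|}$. For $\delta>0$, the list

$$\mathcal L(y)=\{x:\ W(y\mid x)\ge2^{\,n-|y|-n(r+\delta)}\}$$

therefore has at most $2^{n(r+\delta)}$ members. By Lemma 1(a),

$$1\ge W(Y\mid X^n)\ge|\mathcal A|\,\pi(D^n).$$

With (2), this shows that $r\ge d>0$ and that $\mathbb P(X^n\in\mathcal L(Y))\to1$.

Assign each $x\in\{0,1\}^n$ independently and uniformly to one of $\lceil2^{n(r+2\delta)}\rceil$ bins. The encoder sends the bin of $X^n$, and the decoder looks for a unique member of $\mathcal L(Y)$ in that bin. The error probability, averaged over assignments, is at most

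$$\mathbb P(X^n\notin\mathcal L(Y))+2^{-n\delta}\to0.$$

For each $n$, some fixed assignment does at least as well. So $R_{\min}\le r+2\delta$ for every $\delta>0$.

### The lower bound in (1)

Take any sequence of codes with error probability $\varepsilon_n\to0$. By the chain rule,

$$H(X^n,D^n)\le H(M)+H(Y)+H(X^n\mid M,Y)+H(S)+H(D^n\mid X^n,Y,S).$$

The left side is $n+n\eta+o(n)$. We bound the five terms on the right.

- $H(M)\le\log|\mathcal M_n|$.
- $H(Y)\le H(|Y|)+\mathbb E|Y|\le\log(n+1)+n(1-d)$.
- $H(X^n\mid M,Y)\le1+n\varepsilon_n=o(n)$, by Fano's inequality.
- $H(S)\le n\,h(2\lambda p+4/n)$ for large $n$. To see this, note that all but at most two runs of ones in $S$ are bad bursts starting in $[1,n]$. The expected number of such bursts is $n\lambda p$. With $S_0=0$, the $n$ bits $S_i\oplus S_{i-1}$ determine $S$, and their expected sum is at most $2n\lambda p+4\le n/2$. Now use subadditivity of entropy, and concavity and monotonicity of $h$ on $[0,1]$ and $[0,\frac12]$ respectively.
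- $H(D^n\mid X^n,Y,S)\le\mathbb E\log|\mathcal A|=n\lambda c+o(n)$, by Lemma 1(b), the fact that $D^n\in\mathcal A$, and (2).

Together these give

$$\log|\mathcal M_n|\ge n\bigl(d+\eta-\lambda c-h(2\lambda p)\bigr)-o(n),$$

which completes the proof of (1).

### The expansion

By Lemma 2, $\lambda p=O(k\beta^2)$, so $h(2\lambda p)=O(k^2\beta^2)$. Thus (1) gives

$$R_{\min}=\lambda\left(\frac{h(\beta)}{\beta}+\frac{1+h(\alpha)}{\alpha}-c\right)+O(k^2\beta^2). \tag{3}$$

Substitute

$$\lambda=\beta+O(\beta^2),\qquad \frac{h(\beta)}\beta=-\log\beta+\log e+O(\beta),\qquad c=C+O(k^2\beta).$$

Since $k=O(\log(1/\beta))$, Theorem 1 follows. ∎

All the implied constants are uniform for $\alpha$ bounded away from 0. So the proof also covers independent deletions, where $\alpha=1-\beta$.

## 4. Arbitrary burst lengths

This section is not needed for Theorem 1. Fix a positive integer-valued random variable $B$ with $\mathbb EB^2<\infty$. Let $D$ now be the stationary process with independent run lengths in which runs of zeros are geometric with mean $1/\beta$ and bursts have the law of $B$.

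**Theorem 2.** *As $\beta\to0$,*

$$R_{\min}=-\beta\log\beta+\beta\bigl(\mathbb EB+H(B)+\log e-C\bigr)+O\!\left(\beta^2\log^2\frac1\beta\right).$$

*Proof.* Write $D_i=\mathbf 1\{Z_i>0\}$, where $Z$ is the following stationary Markov chain. From $a\ge1$ it moves to $a-1$. From $0$ it moves to $b\ge1$ with probability $\beta\,\mathbb P(B=b)$, and otherwise it stays at 0. With $\lambda=\beta/(1+\beta\,\mathbb EB)$, its stationary law is

$$\mathbb P(Z_0=0)=\lambda/\beta,\qquad \mathbb P(Z_0=a)=\lambda\,\mathbb P(B\ge a)\quad(a\ge1).$$

So bursts start with density $\lambda$, and $d=\lambda\,\mathbb EB$. The chain $(X_i,Z_i)$ is irreducible on its support, hence ergodic. The entropy rate of $Z$ is

$$\eta=\lambda\bigl(h(\beta)/\beta+H(B)\bigr).$$

This is also the entropy rate of $D$, because $(D^n,Z_n)$ determines $Z^n$, and $Z_n$ has finite mean and hence finite entropy.

It remains to check the three other places where the law of $D$ was used.

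- *Lemma 1(a).* The probability of a pattern depends only on its first and last symbols, the ordered list of lengths of its runs of ones, and its number of $00$ transitions. Sliding preserves all of these.
- *Lemma 2.* The proof uses only that the two adjacent runs of zeros are geometric and that $\mathbb E_0b^2=O(1)$. Both still hold.
- *The middle limit in (2).* This is now the Shannon–McMillan theorem: for a stationary ergodic process on a finite alphabet, $-\frac1n\log\pi(D^n)$ converges in $L^1$ to the entropy rate.

Hence (1) holds, and so does (3) with $\mathbb EB+H(B)$ in place of $(1+h(\alpha))/\alpha$. The same substitutions finish the proof. ∎
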